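\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}
\def\loc{{\rm loc}}

\begin{document}

\title[Higher integrability for the infinity Laplacian]{On the higher integrability conjecture\\ for the planar inhomogeneous infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Infinity Laplacian; Sobolev regularity; Burgers equation.}
\subjclass[2020]{35J70, 35B65}

\begin{abstract}
We consider viscosity solutions of $\Delta_\infty u=f$ in $\Omega\subset\R^2$, where $f$ is continuous and does not vanish.

For $f$ of bounded variation, Koch, Zhang, and Zhou proved that $|\nabla u|^\alpha\in W^{1,2}_\loc$ for every $\alpha>3/2$, and conjectured that $|\nabla u|^\alpha\in W^{1,2+\eps}_\loc$ for some $\eps=\eps(\alpha)>0$.

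We prove this conjecture, and we find how much smoothness of $f$ such a result requires. If $f\in W^{s,p}$ with $s>1/2$ and $p>4/3$, then a fixed power of $|\nabla u|$ belongs to $W^{1,2+\eps}_\loc$. In contrast, for every $\gamma<1/2$ there is a solution with $f\in C^\gamma$ such that $|\nabla u|$ is not of bounded variation in any open set.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\Delta_\infty u=f\qquad\textrm{in}\quad\Omega\subset\R^2,
\end{equation}
where $\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle$ is the infinity Laplacian and solutions are understood in the viscosity sense.
When $f=0$, this is the equation of optimal Lipschitz extensions \cite{Aro67,Jen93}.
When $f$ is continuous and bounded away from zero, the Dirichlet problem for \eqref{eq} was solved by Lu and Wang \cite{LW08}.

For $f=0$, planar solutions are $C^1$ by a theorem of Savin \cite{Sav05}, and their gradient is H\"older continuous by Evans and Savin \cite{ES08}.
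The sharp exponent $1/3$ was obtained recently by Xu \cite{Xu26}.
Moreover, Koch, Zhang, and Zhou showed in \cite{KZZ19a} that all positive powers of $|\nabla u|$ belong to $W^{1,2}_\loc$.

The same authors treated the inhomogeneous equation in \cite{KZZ19b}.
They proved that if $f\in BV_\loc(\Omega)\cap C(\Omega)$ and $|f|>0$, then
\begin{equation}\label{kzz}
|\nabla u|^\alpha\in W^{1,2}_\loc(\Omega)\qquad\textrm{for all}\quad\alpha>3/2,
\end{equation}
and the solution $|x|^{4/3}$ shows that this range of $\alpha$ is optimal.
They then conjectured \cite[Remark 1.2]{KZZ19b} that, for each such $\alpha$, the exponent $2$ in \eqref{kzz} can be increased.
Notice that Gehring's lemma \cite{Geh73} does not apply: the estimate behind \eqref{kzz} controls the energy in a ball by the size of $|\nabla u|$ rather than by its oscillation, so it gives no reverse H\"older inequality.

Our first theorem confirms the conjecture.

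\begin{thm}\label{conjecture}
For every $\alpha>3/2$ there exists $\eps>0$, depending only on $\alpha$, with the following property.
Let $f\in BV_\loc(\Omega)\cap C(\Omega)$ satisfy $|f|>0$, and let $u$ be a solution of \eqref{eq}.
Then
\[|\nabla u|^\alpha\in W^{1,2+\eps}_\loc(\Omega).\]
\end{thm}

\begin{rem}
We do not determine the best value of $\eps$.
It is always less than $1$: the function $u=|x|^{4/3}+|y|^{4/3}$ solves \eqref{eq} with $f=128/81$, and no positive power of $|\nabla u|$ is $W^{1,3}$ near $(0,1)$.
\end{rem}

The proof of \eqref{kzz} uses one full derivative of $f$, and it is natural to ask whether this is necessary.
We deduce Theorem \ref{conjecture} from the next result, which needs only slightly more than half a derivative.

\begin{thm}\label{sobolev}
Let $s\in(1/2,1)$ and $p\in(4/3,\infty)$.
Let $f\in W^{s,p}_\loc(\Omega)\cap C(\Omega)$ satisfy $|f|>0$, and let $u$ be a solution of \eqref{eq}.
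Then
\[|\nabla u|^\beta\in W^{1,2+\eps}_\loc(\Omega),\]
where $\beta\geq2$ is an absolute constant and $\eps>0$ depends only on $s$ and $p$.
\end{thm}

This applies in particular to $f\in C^\gamma$ with $\gamma>1/2$.
The exponent $1/2$ cannot be lowered, for any value of $p$.

\begin{thm}\label{example}
Let $\gamma\in(0,1/2)$ and $\Omega=\R\times(-1,1)$.
There exist $f\in C^\gamma(\overline\Omega)$ with $f\geq1$, and a solution $u\in C^1(\overline\Omega)$ of \eqref{eq} with $1\leq|\nabla u|\leq5$, such that no positive power of $|\nabla u|$ is of bounded variation in any nonempty open set.
Moreover, $u$ has a second order Taylor expansion at no point.
\end{thm}

\begin{rem}
The function in Theorem \ref{example} satisfies $\Delta_\infty u\geq0$.
Hence, Alexandrov's theorem on convex functions has no analogue for infinity subharmonic functions, even of class $C^1$.
The borderline case $\gamma=1/2$ is not covered by our results.
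\end{rem}

To prove Theorem \ref{sobolev} we use $u$ itself as a time variable.
This turns \eqref{eq} into a Burgers equation, whose forcing term is essentially the derivative of $|\nabla u|$ along the level sets of $u$.
A square integrable force gives the solution of Burgers' equation half a derivative, and this can be paired with half a derivative of $f$.
For this regularizing effect we use a two-point identity of the type introduced by Goldman, Josien, and Otto \cite{GJO15}; see also \cite{GP13}.
The higher integrability then comes from a stopping time argument.
As in the work of Kinnunen and Lewis \cite{KL00}, the shape of our cylinders depends on the level.
Here they must also be tilted, at every scale, in the direction of $\nabla u$.

Section \ref{sec:burgers} contains the change of variables and the energy estimate.
Theorems \ref{conjecture} and \ref{sobolev} are established in Section \ref{sec:higher}, and Theorem \ref{example} in Section \ref{sec:example}.

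\section{Reduction to a Burgers equation}\label{sec:burgers}

From now on $s$ and $p$ are fixed as in Theorem \ref{sobolev}, and constants depend only on them unless we say otherwise.
We write $Q_r=(-r,r)^2$, and $\langle g\rangle_A$ denotes the mean of $g$ over $A$.

We rely on the following known facts.
\begin{itemize}
\item[(a)] If $f$ is continuous and does not vanish in a closed disc, then \eqref{eq} has a unique solution with given continuous boundary values. If $f_j\to f$ uniformly, the corresponding solutions converge uniformly. See \cite{LW08} and \cite[Section 2]{KZZ19b}.
\item[(b)] Solutions satisfy interior Lipschitz estimates in terms of $\|u\|_{L^\infty}$ and $\|f\|_{L^\infty}$. See \cite{Lin14} and \cite[Section 2]{KZZ19b}.
\item[(c)] If $f$ is smooth and does not vanish, then $E=\frac12|\nabla u|^2$ belongs to $W^{1,2}_\loc$ and $\nabla u\cdot\nabla E=f$ almost everywhere. Moreover, locally there are smooth functions $U_j$ such that $\nabla U_j\to\nabla u$ in $L^2$ and $|\nabla U_j|^2\rightharpoonup|\nabla u|^2$ in $W^{1,2}$. See \cite[Theorem 1.1 and Section 4]{KZZ19b}.
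\end{itemize}

In order to change variables we need a rough modulus of continuity for $\nabla u$.
It follows from the case $f=0$ by comparison.

\begin{lem}\label{holder}
There is an absolute constant $\nu\in(0,1/3]$ such that, if $u$ solves \eqref{eq} in $B_4$ with $f$ continuous, $|f|>0$, and $\|u\|_{L^\infty}+\|f\|_{L^\infty}\leq\Lambda$, then $\|u\|_{C^{1,\nu}(B_2)}\leq C(\Lambda)$.
\end{lem}

\begin{proof}
Let $L\geq1$ be a Lipschitz constant for $u$ in $B_3$, given by (b).
For $z\in B_2$ and small $r>0$, set $w=(u(z+r\,\cdot)-u(z))/(Lr)$ and $\delta=(8\Lambda r)^{1/5}$.
Then $|w|\leq1$ and $|\Delta_\infty w|\leq\delta^5/8$ in $B_1$.
Let $w_0$ be the infinity harmonic function with $w_0=w$ on $\partial B_1$.

By \cite{Jen93} (see also \cite{Lqv16}) there is a solution $\bar w$ of the auxiliary equation $\min\{|\nabla\bar w|-\delta,-\Delta_\infty\bar w\}=0$ with the same boundary values, and $w_0\leq\bar w\leq w_0+C\delta$.
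For small $\delta$ we have, in the viscosity sense,
\[\Delta_\infty\Bigl(\bar w-\frac\delta2\bar w^2\Bigr)\leq-\delta(1-\delta\bar w)^2|\nabla\bar w|^4\leq-\frac{\delta^5}4.\]
The comparison principle for strict supersolutions \cite{CIL92} gives $w\leq\bar w+C\delta\leq w_0+C\delta$.
The same argument applies to $-w$, and hence $|w-w_0|\leq Cr^{1/5}$.

By \cite{ES08}, $\|w_0\|_{C^{1,\nu_0}(B_{1/2})}\leq C$ for an absolute constant $\nu_0>0$.
Let $\kappa=1/(5+5\nu_0)<1/5$.
Then $w$ is within $Cr^{1/5}$ of an affine function in $B_{r^\kappa}$.
This means that $u$ is within $Cr^{6/5}$ of an affine function in $B_{r^{1+\kappa}}(z)$.
Since $6/5>1+\kappa$, Campanato's criterion concludes the proof.
\end{proof}

We next introduce the system that replaces \eqref{eq} away from critical points.

\begin{defi}
Let $v\in C(\overline{Q_1})$, $e\in W^{1,2}(Q_1)$, $k\in L^2(Q_1)$, and $f\in C^1([-2,2]\times[-1,1])$ be functions of $(x,t)$.
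We call $(v,e,k,f)$ \emph{admissible} if, in $Q_1$,
\begin{gather}
\partial_tP(v)+\partial_x\widetilde P(v)=P'(v)\,k,\label{burgers}\\
e_t+ve_x=f,\label{transport}\\
k=ae_x+b\quad\textrm{for some functions}\quad\tfrac14\leq a\leq4,\quad|b|\leq1.\label{force}
\end{gather}
Here \eqref{burgers} is required in the sense of distributions, for all polynomials $P$, $\widetilde P$ such that $\widetilde P'(v)=vP'(v)$.
\end{defi}

\begin{lem}\label{change}
Let $u\in C^1(B_{10})$ solve \eqref{eq} with $f$ smooth and $0<|f|\leq1$.
Assume that $u(0)=0$ and $|\nabla u-(0,1)|\leq1/10$.
Then, in the coordinates $(x,t)=(x,u(x,y))$, the functions
\[v=\frac{u_x}{|\nabla u|^2},\qquad e=\frac{|\nabla u|^4}4,\]
and $f$ are part of an admissible quadruple $(v,e,k,f)$, with $|v|\leq1$.
\end{lem}

\begin{proof}
The differential of $(x,y)\mapsto(x,t)$ is within $1/10$ of the identity.
Thus this map is a $C^1$ diffeomorphism of $B_{10}$ onto a set containing $B_8$.
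Let $\rho=|\nabla u|$, $E=\rho^2/2$, and define, in the original coordinates,
\[k=\rho^{-4}E_x-2\rho^{-6}u_x\,\nabla u\cdot\nabla E.\]
If $u$ were any smooth function, then on $\{\rho>0\}$ we would have $k=\rho^{-2}\nabla u\cdot\nabla v$, and therefore
\begin{equation}\label{entropy}
\partial_x\bigl(\widetilde P(v)u_y\bigr)+\partial_y\bigl(P(v)-\widetilde P(v)u_x\bigr)=P'(v)\,k\,u_y.
\end{equation}
This is an entropy identity in the sense of \cite{DKMO01}.
Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,1]$.
After multiplication by $\chi(E)$, \eqref{entropy} takes the form ${\rm div}\,\Phi(\nabla u)=\Psi(\nabla u)\cdot\nabla E$, with $\Phi$ and $\Psi$ continuous and compactly supported in $\R^2\setminus\{0\}$.
We apply this to the functions $U_j$ in (c) and let $j\to\infty$.
It follows that \eqref{entropy} holds for our solution $u$.
Testing it with $\phi(x,u(x,y))$, where $\phi\in C_c^\infty(Q_1)$, we get \eqref{burgers}.

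In the new coordinates, $\partial_t+v\partial_x$ is the operator $\rho^{-2}\nabla u\cdot\nabla$.
Since $\nabla e=\rho^2\nabla E$, \eqref{transport} follows from (c).
Finally, the old derivative $\partial_x$ becomes $\partial_x+u_x\partial_t$, so that
\[k=\rho^{-6}\bigl(e_x+u_x(f-ve_x)\bigr)-2\rho^{-6}u_xf=\rho^{-8}u_y^2\,e_x-\rho^{-6}u_xf.\]
This gives \eqref{force}.
\end{proof}

We now show that $v$ has half a derivative in $x$.
We use the notation $\delta_hg(x,t)=g(x+h,t)-g(x,t)$.

\begin{lem}\label{besov}
Let $(v,e,k,f)$ be admissible, with $\langle v^4\rangle_{Q_1}\leq1$.
Then, for $0<r<R\leq1$ and $|h|\leq(R-r)/2$,
\[\|\delta_hv\|_{L^4(Q_r)}\leq C\Bigl(|h|^{1/2}\|k\|_{L^2(Q_R)}^{1/2}+\frac{|h|}{R-r}\Bigr).\]
Moreover, $\|\delta_hv\|_{L^4(Q_r)}=o(|h|^{1/2})$ as $h\to0$.
\end{lem}

\begin{proof}
Write $v_i=v(x_i,t)$ and $k_i=k(x_i,t)$ for $i=1,2$.
By \eqref{burgers}, the mollification of $P(v)$ in the variable $x$ is absolutely continuous in $t$.
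Hence the product rule holds for $\partial_t\bigl(P_1(v_1)P_2(v_2)\bigr)$, as an identity of distributions in $(x_1,x_2,t)$.
Applying it to the monomials of $\zeta^3$, where $\zeta=v_1-v_2$, we find
\[\partial_t\zeta^3+\partial_{x_1}\bigl(v_2\zeta^3+\tfrac34\zeta^4\bigr)+\partial_{x_2}\bigl(v_2\zeta^3+\tfrac14\zeta^4\bigr)=3\zeta^2(k_1-k_2).\]
In the variables $x=x_2$ and $h=x_1-x_2$ we have $\zeta=\delta_hv$, and this reads
\begin{equation}\label{twopoint}
\partial_t\zeta^3+\partial_x\bigl(v\zeta^3+\tfrac14\zeta^4\bigr)+\tfrac12\partial_h\zeta^4=3\zeta^2\,\delta_hk.
\end{equation}

Let $\eta\in C_c^\infty(Q_{(r+R)/2})$ be a standard cutoff equal to $1$ in $Q_r$, and set $S(h)=\int\eta^4\zeta^4\,dx\,dt$.
Then $S(0)=0$, and \eqref{twopoint} gives
\[S'(h)=6\int\eta^4\zeta^2\,\delta_hk+8\int\eta^3\zeta^3\bigl(\eta_t+(v+\tfrac14\zeta)\eta_x\bigr).\]
By H\"older's inequality,
\[|S'(h)|\leq C\|\eta^2\delta_hk\|_{L^2}\,S(h)^{1/2}+\frac C{R-r}\,S(h)^{3/4}.\]
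Integrating in $h$ and using Young's inequality, we obtain
\[\max_{|h'|\leq|h|}S(h')^{1/4}\leq C|h|^{1/2}\max_{|h'|\leq|h|}\|\eta^2\delta_{h'}k\|_{L^2}^{1/2}+\frac{C|h|}{R-r}.\]
Both claims follow, the second one because translations are continuous in $L^2$.
\end{proof}

The smoothness of $f$ will be measured by the function
\[G_f(x,t)=\sup_{0<H\leq1}\frac1{H^{1+s}}\int_{-H}^H|\delta_hf(x,t)|\,dh,\qquad(x,t)\in Q_1.\]
By H\"older's inequality, $G_f^p\leq C\int_{-1}^1|\delta_hf|^p|h|^{-1-sp}dh$.
Thus, by the description of $W^{s,p}$ through one-dimensional sections,
\begin{equation}\label{Gbound}
\|G_f\|_{L^p(Q_1)}\leq C\|f\|_{W^{s,p}(B_8)}
\end{equation}
whenever $f$ is defined in $B_8$.

\begin{lem}\label{energy}
Let $(v,e,k,f)$ be admissible, with $\langle v^4\rangle_{Q_1}\leq1$.
Then
\[\|k\|_{L^2(Q_{3/4})}\leq C\bigl(1+\|G_f\|_{L^{4/3}(Q_1)}\bigr).\]
\end{lem}

\begin{proof}
Let $\psi_H$ be a standard mollifier supported in $(-H,H)$, and let $g_H$ denote the convolution of $g$ with $\psi_H$ in the variable $x$.

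\vspace{2mm}
\noindent\emph{Step 1.} We claim that, for all $\phi\in C_c^\infty(Q_1)$,
\begin{equation}\label{identity}
\int\phi\,k\,e_x=-\int v\,e_x\,(\phi_t+v\phi_x)-\int\phi\,v\,f_x.
\end{equation}
We use a commutator argument, as in \cite{CET94}.
By \eqref{burgers} with $P(v)=v$, we have $v_H\in W^{1,2}_\loc$ and
\[\partial_tv_H+v\,\partial_xv_H=k_H-\frac12\int\psi_H'(h)\,(\delta_{-h}v)^2\,dh.\]
By the last assertion of Lemma \ref{besov}, the right hand side tends to $k$ in $L^2_\loc$ as $H\to0$.
On the other hand, \eqref{transport} gives $\partial_te_x+\partial_x(ve_x)=f_x$.
Testing this equation with $\phi v_H$ and letting $H\to0$, we get \eqref{identity}.

\vspace{2mm}
\noindent\emph{Step 2.} Set $K(r)=1+\|e_x\|_{L^2(Q_r)}$ and $\Gamma=1+\|G_f\|_{L^{4/3}(Q_1)}$.
Fix $3/4\leq r<R\leq1$, and put $d=R-r$.
Let $\phi\in C_c^\infty(Q_{r+d/4})$ be a standard cutoff equal to $1$ in $Q_r$, and let $V=\phi v$.
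For $H\leq d/8$, Lemma \ref{besov} and \eqref{force} yield
\[\|V-V_H\|_{L^4}+H\|\partial_xV_H\|_{L^4}\leq CH^{1/2}K(R)/d,\]
while the definition of $G_f$ gives the pointwise bound
\[|f-f_H|+H|\partial_xf_H|\leq CH^sG_f.\]
Let $I(H)=\int V_H\,\partial_xf_H$, and notice that $V_H$ is supported in $Q_1$.
Then $|I(d/8)|\leq C\Gamma/d$, and
\[I(H/2)-I(H)=\int(V_{H/2}-V_H)\,\partial_xf_{H/2}-\int\partial_xV_H\,(f_{H/2}-f_H).\]
Hence $|I(H/2)-I(H)|\leq CH^{s-1/2}\,\Gamma K(R)/d$.
Since $s>1/2$, we may sum over dyadic values of $H$ to get
\[\Bigl|\int\phi\,v\,f_x\Bigr|\leq C\,\Gamma K(R)/d.\]

\vspace{2mm}
\noindent\emph{Step 3.} The first term on the right hand side of \eqref{identity} is at most $CK(R)/d$.
By \eqref{force}, the left hand side is at least $\frac14\int\phi\,e_x^2-CK(R)$.
Therefore $K(r)^2\leq C\,\Gamma K(R)/d$, and so
\[K(r)\leq\frac12K(R)+\frac{C\,\Gamma}{R-r}.\]
Since $K(1)<\infty$, iterating along the radii $1-\frac14(\frac23)^i$ gives $K(3/4)\leq C\,\Gamma$.
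The lemma follows from \eqref{force}.
\end{proof}

\section{Higher integrability}\label{sec:higher}

Our goal here is to establish Theorems \ref{conjecture} and \ref{sobolev}.
We begin by showing that, if the force $k$ is small in $L^1$, then $v$ is almost constant in a smaller tilted cylinder.

\begin{lem}\label{improve}
There exist $C_1\geq1$, $\eps_0\in(0,1)$, and $\theta>0$ with $(2C_1+9)\theta<1/2$, such that the following holds.
If $(v,e,k,f)$ is admissible and
\[\langle v^4\rangle_{Q_1}\leq1,\qquad\langle G_f^{4/3}\rangle_{Q_1}\leq1,\qquad\langle|k|\rangle_{Q_1}\leq\eps_0,\]
then there is $c\in[-C_1,C_1]$ such that the mean of $(v-c)^4$ over $\{|t|<\theta,\ |x-ct|<\theta^2\}$ is at most $\theta^4$.
\end{lem}

\begin{proof}
Consider a sequence of admissible quadruples satisfying the first two bounds, and such that $k_j\to0$ in $L^1(Q_1)$.
By Lemma \ref{energy}, $k_j$ is bounded in $L^2(Q_{3/4})$, so it converges weakly to zero there.
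By Lemma \ref{besov}, $\|v_j-(v_j)_H\|_{L^4(Q_{2/3})}\leq CH^{1/2}$ for small $H$.
Also, for fixed $H$, \eqref{burgers} shows that $(v_j)_H$ is bounded in $W^{1,2}(Q_{2/3})$.
Hence, up to a subsequence, $v_j\to v$ in $L^4(Q_{2/3})$.

We can thus pass to the limit in \eqref{burgers} with $P(v)=v$, and in \eqref{twopoint}.
The limit solves $v_t+(v^2/2)_x=0$, and it satisfies \eqref{twopoint} with $k=0$.
The proof of Lemma \ref{besov} then gives $\|v_x\|_{L^4(Q_{1/2})}\leq C$.
As $v_t=-vv_x$, we deduce successively that $v$ is bounded in $W^{1,2}$, in $L^{12}$, and in $W^{1,3}$.
In particular, $v$ is continuous and $|v|\leq C_1$ in $Q_{1/2}$, for an absolute constant $C_1\geq1$.

We now follow Dafermos \cite{Daf06}.
Let $X(t)$ be any solution of $X'=v(X,t)$.
For small $h$ of either sign, the equation for $v$ gives
\[\frac d{dt}\int_X^{X+h}v\,dx=-\frac12\bigl(v(X+h,t)-v(X,t)\bigr)^2.\]
Dividing by $h$ and letting $h\to0^\pm$, we see that $v(X(t),t)$ is both nonincreasing and nondecreasing.
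Thus, through each point of $Q_{1/2}$ there passes a straight characteristic on which $v$ is constant, and two of these with different slopes cannot meet in $Q_{1/2}$.
With $c=v(0,0)$, this implies
\[|v(x,t)-c|\leq8C_1|x-ct|\qquad\textrm{for}\quad|x|<\tfrac14,\quad|t|<\tfrac1{8C_1}.\]

Fix $\theta=1/(100C_1)$.
Then $|v-c|\leq\theta/2$ in $\{|t|<\theta,\ |x-ct|<\theta^2\}$, so the conclusion of the lemma holds for $v_j$ when $j$ is large.
The existence of $\eps_0$ follows by contradiction.
\end{proof}

Iterating this lemma leads to the main estimate.

\begin{prop}\label{gehring}
There exists $\eps\in(0,1)$ such that, if $(v,e,k,f)$ is admissible and $|v|\leq1$, then
\[\int_{Q_{1/2}}|k|^{2+\eps}\leq CM^3,\qquad\textrm{where}\quad M=1+\int_{Q_1}G_f^p.\]
\end{prop}

\begin{proof}
\emph{Step 1: cylinders.}
Fix $\lambda\geq1$.
Given $z=(x_0,t_0)$, $c\in\R$, and $\tau>0$ with $\lambda\tau^2\leq1$, set
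\[L(x,t)=(x_0+c\tau t+\lambda\tau^2x,\ t_0+\tau t),\qquad\C=\C(z,c,\tau)=L(Q_1),\]
and $\frac12\C=L(Q_{1/2})$.
If $\C\subset Q_1$, then
\[\hat v=\frac{v\circ L-c}{\lambda\tau},\qquad\hat e=\frac{e\circ L}{\lambda^2\tau^2},\qquad\hat k=\frac{k\circ L}\lambda,\qquad\hat f=\frac{f\circ L}{\lambda^2\tau}\]
form an admissible quadruple.
Moreover, since $s>1/2$,
\[G_{\hat f}\leq\frac{(\lambda\tau^2)^s}{\lambda^2\tau}\,G_f\circ L\leq\lambda^{-3/2}\,G_f\circ L.\]

We say that $\C$ is \emph{adapted} if $\langle(v-c)^4\rangle_\C\leq(\lambda\tau)^4$, and that it is \emph{good} if in addition
\begin{equation}\label{good}
\langle|k|\rangle_\C\leq\eps_0\lambda\qquad\textrm{and}\qquad\langle G_f^{4/3}\rangle_\C\leq\lambda^2.
\end{equation}
If $\C$ is good, then Lemma \ref{energy} gives
\begin{equation}\label{half}
\int_{\frac12\C}k^2\leq C\lambda^2|\C|,
\end{equation}
and Lemma \ref{improve} provides an adapted cylinder $\C(z,c',\theta\tau)$, which we call the child of $\C$.
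The child has measure $\theta^3|\C|$, and it is contained in
\begin{equation}\label{child}
L\bigl(\{|x|<(C_1+1)\theta,\ |t|<\theta\}\bigr)\subset\tfrac12\C.
\end{equation}

\vspace{2mm}
\noindent\emph{Step 2: an engulfing property.}
Let $\C_1=\C(z_1,c_1,\tau)$ and $\C_2=\C(z_2,c_2,\tau)$ be good, and suppose that their children have a common point $(\bar x,\bar t)$.
We claim that $z_2\in\frac12\C_1$.

Let $D=|c_1-c_2|/(\lambda\tau)$.
By \eqref{child}, both cylinders contain the set
\[W=\Bigl\{|t-\bar t|<\frac\tau{4(1+D)},\quad|x-\bar x-c_1(t-\bar t)|<\frac{\lambda\tau^2}4\Bigr\},\]
whose measure is $|\C_1|/(16(1+D))$.
As both are adapted, the triangle inequality in $L^4(W)$ gives $D^4\leq256(1+D)$, and hence $D\leq7$.
Using \eqref{child} for each of the two cylinders, we find that the rescaled coordinates of $z_2$ in $\C_1$ satisfy $|t|<2\theta$ and $|x|<(2C_1+2+D)\theta<1/2$.
This proves the claim.

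\vspace{2mm}
\noindent\emph{Step 3: the stopping time.}
Let $N\geq16$ be a constant, to be fixed in Step 4.
For $j\geq2$ define
\[r_j=\tfrac12+2^{-j},\qquad A_j=Q_{r_j}\cap\{|k|>N^j\},\qquad\mu_j=\int_{A_j}k^2.\]
By Lemma \ref{energy}, $\int_{Q_{3/4}}(k^2+G_f^{4/3})\leq C_2M^2$.
Let $j_0\geq2$ be the least integer such that $N^{3j_0/4}\geq C_2M^2/\eps_0^2$.
Fix $j\geq j_0$, take $\lambda=2N^j/\eps_0$, and let $O$ be any open set containing $A_{j+1}$.

For $z\in A_{j+1}$, consider $\C^0(z)=\C(z,0,\lambda^{-3/4})$.
This cylinder is contained in $Q_{r_j}$, and it is adapted because $|v|\leq1$.
Its measure is $4\lambda^{-5/4}$, so it is good by the choice of $j_0$.
As long as $\C^i(z)$ is good, let $\C^{i+1}(z)$ be its child.
If this process stops, let $i(z)\geq1$ be the index of the first cylinder that is not good.
Otherwise the cylinders shrink to $z$, and we choose $i(z)\geq1$ such that $\C^{i(z)}(z)\subset O$.

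For $i=1,2,\ldots$ in turn, we select among the cylinders $\C^{i(z)}(z)$ with $i(z)=i$ a maximal family of cylinders that are pairwise disjoint, and disjoint from those already selected.
Call $\mathcal F$ the resulting countable family.
For every $z'\in A_{j+1}$, the cylinder $\C^{i(z')}(z')$ meets some $\C^i(z)\in\mathcal F$ with $i\leq i(z')$.
Then $\C^i(z')$ meets $\C^i(z)$ too, and Step 2 gives $z'\in\frac12\C^{i-1}(z)$.
Thus, by \eqref{half},
\[\mu_{j+1}\leq C\lambda^2\sum_{\C\in\mathcal F}|\C|.\]

Each $\C\in\mathcal F$ either lies in $O$ or violates \eqref{good}.
If it violates the first inequality in \eqref{good}, then
\[\frac{\eps_0\lambda}2\,|\C|\leq\int_{\C\cap\{|k|>\eps_0\lambda/2\}}|k|=\int_{\C\cap A_j}|k|.\]
If it violates the second one, then Jensen's inequality gives $\lambda^2|\C|\leq\lambda^{-\sigma}\int_\C G_f^p$, where $\sigma=\frac32p-2>0$.
We sum over $\mathcal F$, and let $|O|$ decrease to $|A_{j+1}|\leq N^{-2j-2}\mu_{j+1}$.
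This yields
\begin{equation}\label{level}
\mu_{j+1}\leq C_3\Bigl(N^{-2}\mu_{j+1}+N^j\int_{A_j}|k|+MN^{-j\sigma}\Bigr),
\end{equation}
with $C_3$ independent of $N$ and $j$.

\vspace{2mm}
\noindent\emph{Step 4: conclusion.}
Since $A_{j+1}\subset A_j$, we have
\[N^j\int_{A_j}|k|\leq(\mu_j-\mu_{j+1})+N^{-1}\mu_{j+1}.\]
Fix $N=\max\{16,4C_3\}$.
Then \eqref{level} implies
\[\mu_{j+1}\leq\frac{2C_3}{2C_3+1}\,\mu_j+MN^{-j\sigma}\qquad\textrm{for all}\quad j\geq j_0,\]
and therefore $\mu_j\leq CM^2\vartheta^{j-j_0}$ for some $\vartheta=\vartheta(s,p)<1$.
Choose $\eps\in(0,1/3)$ such that $N^\eps\vartheta<1$.
As $N^{j_0}\leq CM^3$, we conclude that
\[\int_{Q_{1/2}}|k|^{2+\eps}\leq N^{j_0\eps}\int_{Q_{1/2}}k^2+\sum_{j\geq j_0}N^{(j+1)\eps}\mu_j\leq CM^2N^{j_0\eps}\leq CM^3.\qedhere\]
\end{proof}

We can now return to \eqref{eq}.
The estimate above deteriorates at most polynomially near the critical points of $u$, and a large power of $|\nabla u|$ makes up for this.

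\begin{proof}[Proof of Theorem \ref{sobolev}]
Let $\beta=1+5/\nu$, with $\nu$ given by Lemma \ref{holder}, and let $\eps$ be as in Proposition \ref{gehring}.
After a translation and a dilation we may assume that $\overline{B_5}\subset\Omega$, and it is enough to argue in $B_1$.
We claim that, if $f$ is smooth, then
\begin{equation}\label{apriori}
\int_{B_1}\bigl|\nabla|\nabla u|^\beta\bigr|^{2+\eps}\leq C.
\end{equation}
In this proof, constants may also depend on an upper bound for $\|u\|_{L^\infty(B_4)}+\|f\|_{L^\infty(B_4)}+\|f\|_{W^{s,p}(B_4)}$.

The theorem follows from this claim.
Indeed, let $f_j$ be mollifications of $f$, and let $u_j$ solve $\Delta_\infty u_j=f_j$ in $B_4$ with $u_j=u$ on $\partial B_4$.
By (a) and Lemma \ref{holder}, $u_j\to u$ in $C^1(\overline{B_1})$, and so \eqref{apriori} passes to the limit.

To prove \eqref{apriori}, write $\rho=|\nabla u|$, and let $z\in B_1$ be such that $\rho_0=\rho(z)>0$.
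Set $r=r(z)=c_0\rho_0^{1/\nu}$, with $c_0>0$ small.
After a rotation, Lemma \ref{holder} and the inequality $\nu\leq1/3$ show that
\[\tilde u=\frac{u(z+r\,\cdot)-u(z)}{r\rho_0}\qquad\textrm{and}\qquad\tilde f=\frac r{\rho_0^3}\,f(z+r\,\cdot)\]
satisfy the hypotheses of Lemma \ref{change}.
Moreover, $\|\tilde f\|_{W^{s,p}(B_{10})}^p\leq Cr^{-2}$.

The change of variables in Lemma \ref{change} is uniformly bi-Lipschitz, and it maps $B_{1/4}$ into $Q_{1/2}$.
Hence, by \eqref{Gbound}, Proposition \ref{gehring} applies with $M\leq Cr^{-2}$.
Since $|e_x|+|e_t|\leq C(1+|k|)$ by \eqref{transport} and \eqref{force}, scaling back we get
\[\int_{B_{r/4}(z)}|\nabla\rho|^{2+\eps}\leq Cr^{-\eps}M^3\leq Cr^{-7}.\]
In this ball $\rho^{\beta-1}\leq Cr^5$, and thus
\[\int_{B_{r/4}(z)}|\nabla\rho^\beta|^{2+\eps}\leq Cr^2.\]

By Vitali's lemma, $B_1\cap\{\rho>0\}$ is covered by countably many balls $B_{r(z)/4}(z)$ such that the balls $B_{r(z)/20}(z)\subset B_2$ are disjoint.
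Finally, $\rho^\beta\in W^{1,2}(B_1)$ by (c), and its gradient vanishes almost everywhere in $\{\rho=0\}$.
Summing over the covering, we obtain \eqref{apriori}.
\end{proof}

The conjecture now follows by interpolation with \eqref{kzz}.

\begin{proof}[Proof of Theorem \ref{conjecture}]
Since $f$ is locally bounded and of bounded variation, on compact sets we have $\int|f(\cdot+h)-f|^{3/2}\leq C|h|$ for small $h\in\R^2$.
Hence $f\in W^{3/5,3/2}_\loc$.
By Theorem \ref{sobolev}, $\rho=|\nabla u|$ satisfies $\rho^\beta\in W^{1,2+\eps_1}_\loc$ for an absolute constant $\eps_1>0$.
As $\rho$ is locally bounded, this settles the case $\alpha\geq\beta$.

If $3/2<\alpha<\beta$, choose $\alpha'\in(3/2,\alpha)$ and write $\alpha=(1-\vartheta)\alpha'+\vartheta\beta$, with $\vartheta\in(0,1)$.
By \eqref{kzz} and the chain rule,
\[|\nabla\rho^\alpha|\leq C(\alpha)\,|\nabla\rho^{\alpha'}|^{1-\vartheta}\,|\nabla\rho^\beta|^\vartheta\qquad\textrm{almost everywhere}.\]
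H\"older's inequality then gives $\nabla\rho^\alpha\in L^q_\loc$, where $\frac1q=\frac{1-\vartheta}2+\frac\vartheta{2+\eps_1}<\frac12$.
\end{proof}

\section{Rough solutions below the exponent $1/2$}\label{sec:example}

It remains to build the solution in Theorem \ref{example}.
In the spirit of Nash \cite{Nas54}, we add faster and faster oscillations to a smooth function.
Each of them is constant along the gradient lines of the previous approximation, and for this reason it has little effect on $\Delta_\infty u$.

\begin{proof}[Proof of Theorem \ref{example}]
Since $\gamma<1/2$, we can fix an exponent $\kappa$ such that
\[\gamma<\frac{1+\gamma}3<\kappa<\frac12.\]

\vspace{2mm}
\noindent\emph{Step 1.} Let $w$ be smooth in $\overline\Omega$, with bounded derivatives of all orders and $w_y\geq1$.
In this step, constants may depend on $w$.
Let $q$ be the function that is constant along the solutions of $dx/dy=w_x/w_y$ and satisfies $q(x,0)=x$.
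Then $\nabla q\cdot\nabla w=0$, all derivatives of $q$ of positive order are bounded, and $q_x\geq c>0$.
For large $\mu$ we set $a=\mu^{-\kappa}$ and
\[\tilde w=w+\frac a\mu\sin(\mu q).\]
Then $\|\tilde w-w\|_{C^1}\leq Ca$, and
\begin{equation}\label{slope}
|\nabla\tilde w|^2=|\nabla w|^2+a^2\cos^2(\mu q)\,|\nabla q|^2.
\end{equation}
Using $\Delta_\infty\tilde w=\frac12\nabla\tilde w\cdot\nabla|\nabla\tilde w|^2$, and $\nabla q\cdot\nabla w=0$ once more, we find
\begin{align*}
\Delta_\infty\tilde w-\Delta_\infty w={}&\frac a2\cos(\mu q)\,\nabla q\cdot\nabla|\nabla w|^2+\frac{a^2}2\cos^2(\mu q)\,\nabla\tilde w\cdot\nabla|\nabla q|^2\\
&-a^3\mu\cos^2(\mu q)\sin(\mu q)\,|\nabla q|^4.
\end{align*}
Consequently,
\begin{equation}\label{error}
\|\Delta_\infty\tilde w-\Delta_\infty w\|_{C^\gamma}\leq C(a+a^3\mu)\mu^\gamma\longrightarrow0\qquad\textrm{as}\quad\mu\to\infty.
\end{equation}

On a horizontal line, call \emph{nodes} the points where $\mu q\in\frac\pi2\mathbb Z$.
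The distance between consecutive nodes lies between $c/\mu$ and $C/\mu$.
By \eqref{slope}, the values of $|\nabla\tilde w|^2$ at two consecutive nodes differ by at least $c\mu^{-2\kappa}-C\mu^{-1}$.
Moreover, at a node where $|\sin(\mu q)|=1$, the function $\tilde w$ differs from its linear interpolation between the two neighboring nodes by at least $\mu^{-1-\kappa}-C\mu^{-2}$.

Recall that $2\kappa<1$.
Hence, given $j\geq1$, for every sufficiently large $\mu$ there exists $\delta>0$ such that each function $U$ with $\|U-\tilde w\|_{C^1}\leq\delta$ has the following two properties:
\begin{itemize}
\item[(i)$_j$] The variation of $|\nabla U|^2$ on every horizontal segment of length $1/j$ is at least $j$.
\item[(ii)$_j$] There is $r\in(0,1/j)$ such that, on every horizontal segment of length $r$, the uniform distance between $U$ and the affine functions is at least $jr^2$.
\end{itemize}

\vspace{2mm}
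\noindent\emph{Step 2.} Let $u_0=3y+y^2/2$ and $\delta_0=1$.
Notice that $2\leq\partial_yu_0\leq4$ and $\Delta_\infty u_0\geq4$.
Given $u_{j-1}$ and $\delta_{j-1}$, we apply Step 1 to $w=u_{j-1}$ and set $u_j=\tilde w$.
By \eqref{error}, we may take $\mu$ so large that
\[\|u_j-u_{j-1}\|_{C^1}+\|\Delta_\infty u_j-\Delta_\infty u_{j-1}\|_{C^\gamma}\leq2^{-j}\delta_{j-1}.\]
We then let $\delta_j=\min\{\delta,\delta_{j-1}\}$.
These bounds ensure that $\partial_yu_j\geq1$, so the construction can be continued.

The functions $u_j$ converge in $C^1$ to some $u$ with $1\leq|\nabla u|\leq5$, and $\Delta_\infty u_j$ converges in $C^\gamma$ to some $f\geq3$.
By the stability of viscosity solutions, $u$ solves \eqref{eq}.
Since $\|u-u_j\|_{C^1}\leq\delta_j$, the function $u$ satisfies (i)$_j$ and (ii)$_j$ for all $j$.

By (i)$_j$, the continuous function $|\nabla u|^2$ has infinite variation on every horizontal segment, and so it is not of bounded variation in any nonempty open set.
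The same is true for all positive powers of $|\nabla u|$, because $1\leq|\nabla u|\leq5$.
Finally, the properties (ii)$_j$ rule out a second order expansion of $u$ at any point.
\end{proof}

\end{document}
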